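\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\wt{\widetilde} \def\wh{\widehat} \def\ov{\overline}
\def\im{{\rm Im\,}} \def\re{{\rm Re\,}} \def\up{\upharpoonright}
\def\cH{\mathcal H} \def\cK{\mathcal K} \def\cB{\mathcal B} \def\cN{\mathcal N}
\def\gH{\mathfrak H} \def\gG{\mathfrak G} \def\gN{\mathfrak N}
\def\bC{\mathbb C} \def\bR{\mathbb R} \def\B{\mathbf B}
\def\l{\lambda} \def\t{\theta} \def\f{\varphi} \def\G{\Gamma}
\def\dom{{\rm dom}\,} \def\ran{{\rm ran}\,}
\def\RH{\wt R(\cH)} \def\CA{C(\wt A)} \def\CAt{C(\wt A_\tau)}
\def\wto{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Compressions with an arbitrary parameter]{Compressions of self-adjoint extensions with an arbitrary Nevanlinna parameter}
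\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed symmetric relation in a Hilbert space and let $\wt A_\tau$ be its exit space self-adjoint extension with parameter $\tau$ in the Krein formula. We compute the compression of $\wt A_\tau$ for every $\tau$. Its boundary values form the range of $Q_\tau^{1/2}$, where $Q_\tau$ is an explicit strong limit built from $\tau(iy)$. The compression is self-adjoint exactly when $\tau(iy)$ tends to a self-adjoint relation in the norm resolvent sense at the rate $1/y$. These results have versions for unequal deficiency indices and Pontryagin exit spaces. For bounded $\tau$ we remove the closed range hypothesis from a theorem of Mogilevskii and determine the multivalued part exactly. Examples show that his formula fails for unbounded $\tau$, and that for Krein exit spaces $\tau$ does not determine the compression.
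\end{abstract}
\maketitle

\section{Introduction}
Let $\wt A$ be a self-adjoint linear relation in a Hilbert space $\wt\gH=\gH\oplus\gH_r$. Its compression to $\gH$ is the symmetric relation
\[
\CA=\{\{f,P_\gH f'\}:\{f,f'\}\in\wt A,\ f\in\gH\}.
\]
If $\dim\gH_r<\infty$, then $\CA$ is self-adjoint \cite{Ste,ADW}. In general it need not even be closed. Conditions for self-adjointness in terms of $\wt A$ itself or of its Cayley transform were recently given in \cite{Arl,CD}.

Suppose that $\wt A$ extends a closed symmetric relation $A$ in $\gH$ with $n_+(A)=n_-(A)\le\infty$, and fix a boundary triplet $\{\cH,\G_0,\G_1\}$ for $A^*$. For a relation $\t$ in $\cH$ put $A_\t=\{\wh f\in A^*:\{\G_0\wh f,\G_1\wh f\}\in\t\}$, and let $A_0=\ker\G_0$. The Krein formula labels the minimal extensions $\wt A=\wt A_\tau$ by relation-valued Nevanlinna functions $\tau\in\RH$. Each such $\tau$ has a constant multivalued part $\cK$ and an operator part $\tau_0$ in $\cH_0=\cH\ominus\cK$, whose values may be unbounded. With a Nevanlinna function $\f$ with bounded values one associates the operators
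\begin{gather}\label{BN}
\cB_\f=s\text{-}\lim_{y\to\infty}\frac{\f(iy)}{iy},\qquad \cN_\f h=\lim_{y\to\infty}\f(iy)h,\\
\dom\cN_\f=\{h:\lim_{y\to\infty}y\,\im(\f(iy)h,h)<\infty\}.\nonumber
\end{gather}

The problem of expressing $\CAt$ through $\tau$ was studied by A.~Dijksma and H.~Langer \cite{DL} for densely defined $A$ with finite deficiency indices. V.~I.~Mogilevskii proved the following theorem; see \cite{Mog20} for an analogue with unequal indices.

\begin{theorem}[{\cite[Theorem 3.8]{Mog}}]\label{thM}
Let the operators $\tau_0(\l)$ be bounded and let $\ran\im\tau_0(\l)$ be closed. Then $\CAt=A_{-\t}$ with
\[
\t=\{\{h,\cN_{\tau_0}h+h'\}:h\in\dom\cN_{\tau_0},\ h'\in\mathcal M\},
\]
where $\mathcal M$ is a linear manifold such that $\ran\cB_{\tau_0}\oplus\cK\subset\mathcal M\subset\ov{\ran\cB_{\tau_0}}\oplus\cK$.
\end{theorem}

For finite indices the hypotheses are automatic. In that case \cite{Mog} gives criteria for $\CAt\subset A_0$, $\CAt=A$ and $\CAt=A_0$, and shows that
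\begin{equation}\label{old}
\CAt=\CAt^*\iff\ker\cB_{\tau_0}\subset\dom\cN_{\tau_0}.
\end{equation}
An older approach is due to A.~V.~Shtraus \cite{Sht} (see also \cite{Zag}) and, for Pontryagin exit spaces, to Dijksma, Langer and de Snoo \cite{DLS}. It describes the elements of $\CA$ one at a time, through boundary values of a characteristic function.

In this paper we drop both hypotheses of Theorem \ref{thM}. The pair $\cB_{\tau_0},\cN_{\tau_0}$ is replaced by one bounded operator in $\cH\oplus\cH$, which exists for every parameter.

\begin{theorem}\label{thA}
Let $\tau\in\RH$ be arbitrary. For $y>0$ put $\Phi=(\tau(iy)+i)^{-1}$, $\Psi=I-i\Phi$ and
\begin{equation}\label{Qy}
Q(y)=\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}\bigl(\Phi^*\Phi+\Psi^*\Psi+y\,\im(\Phi^*\Psi)\bigr)^{-1}\begin{pmatrix}\Phi^*&\Psi^*\end{pmatrix}.
\end{equation}
Then the strong limit $Q_\tau=\lim_{y\to\infty}Q(y)$ exists, and
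\[
\CAt=A_{-\tau_\infty},\qquad \tau_\infty=\ran Q_\tau^{1/2}.
\]
The compression equals $A$ if and only if $Q_\tau=0$, is closed if and only if $\ran Q_\tau$ is closed, and is essentially self-adjoint if and only if $\ker Q_\tau$ is a symmetric relation.
\end{theorem}

The criterion \eqref{old} fails in both directions for infinite indices. The following one is always valid.

\begin{theorem}\label{thB}
Let $\tau\in\RH$ be arbitrary. Then $\CAt$ is self-adjoint if and only if there is a self-adjoint relation $\t$ in $\cH$ with
\begin{equation}\label{rate}
\|(\tau(iy)+i)^{-1}-(\t+i)^{-1}\|=O(1/y),\qquad y\to\infty.
\end{equation}
In this case $\CAt=A_{-\t}$. The rate $o(1/y)$ occurs only when $\gH_r=\{0\}$.
\end{theorem}

For bounded parameters we obtain an exact form of Theorem \ref{thM}.

\begin{theorem}\label{thC}
If the operators $\tau_0(\l)$ are bounded, then
\begin{equation}\label{bdd}
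\tau_\infty=\{\{h,\cN_{\tau_0}h+\cB_{\tau_0}^{1/2}g+k\}:h\in\dom\cN_{\tau_0},\ g\in\cH_0,\ k\in\cK\}.
\end{equation}
\end{theorem}

We prove Theorems \ref{thA} and \ref{thB} in a form that allows unequal deficiency indices and a Pontryagin space $\gH_r$. Two examples mark the limits of the results. Formula \eqref{bdd} is false for unbounded parameters, even if their domain is constant (Example \ref{ex2}). If $\gH_r$ has infinitely many positive and negative squares, then no formula in terms of $\tau$ can exist (Example \ref{ex3}).

The equivalence of (a), (b) and (c) in Theorem \ref{main} below is a version of the results of \cite{Sht,DLS}. We reprove it because we need the proof, and we claim no novelty for it. Conditions (d) and (e) there, as well as \eqref{rate}, are modelled on the Julia--Carath\'eodory theorem (see \cite{Sar}). The space $G$ of Section \ref{secG} is the boundary relation of the coupling method \cite{DHMS}, and the convergence of $Q(y)$ is proved by the argument used for Mosco convergence of forms \cite{Mos}. As far as we know, Theorems \ref{thA}--\ref{thC}, the addition rule \eqref{add} and Examples \ref{ex2} and \ref{ex3} are new.

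\section{Preliminaries}
\subsection{Notations}
All spaces are complex and separable, $\B(\cH)$ is the set of bounded operators in $\cH$, and $\wto$ denotes weak convergence. Operators are identified with their graphs. For relations we put $-\t=\{\{h,-h'\}:\{h,h'\}\in\t\}$ and $\t_1+\t_2=\{\{h,h_1'+h_2'\}:\{h,h_j'\}\in\t_j\}$. The letter $c$ denotes constants independent of $y$.

We use the following facts from \cite{FW}. For bounded $X$ one has $\ran X=\ran(XX^*)^{1/2}$. For bounded $B\ge0$ the range of $B^{1/2}$ is closed if and only if that of $B$ is, and $g\in\ran B^{1/2}$ if and only if $|(k,g)|^2\le c(Bk,k)$ for all $k$.

In a Pontryagin space with inner product $[\cdot,\cdot]$ and $\kappa<\infty$ negative squares we fix a fundamental decomposition. The associated norm satisfies $\|x\|^2=[x,x]+2\|x_-\|^2$, where $x_-$ lies in a fixed $\kappa$-dimensional subspace. Therefore
\begin{equation}\label{pont}
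x_n\wto0\quad\Longrightarrow\quad\|x_n\|^2-[x_n,x_n]\to0.
\end{equation}

\subsection{Nevanlinna functions}
The class $\RH$ consists of the functions $\tau$ on $\bC\setminus\bR$ such that $\tau(\ov\l)=\tau(\l)^*$ and, in the upper half-plane, $\tau(\l)$ is a maximal dissipative relation in $\cH$ and $(\tau(\l)+i)^{-1}$ is holomorphic. Its members with values in $\B(\cH)$ form the class $R[\cH]$. If $\sigma\in\RH$ and $\f\in R[\cH]$, then $\sigma+\f\in\RH$.

\begin{proposition}\label{nev}
Let $\f\in R[\cH]$. Then:

{\rm(i)} The limits \eqref{BN} exist. As $y$ increases, $y^{-1}\im\f(iy)$ decreases to $\cB_\f$ and $y\,\im\f(iy)$ increases. In particular $\dom\cN_\f\subset\ker\cB_\f$.

{\rm(ii)} $\|\f(iy)h\|^2\le c\bigl(\|h\|^2+y\,\im(\f(iy)h,h)\bigr)$ for $y\ge1$ and $h\in\cH$.
\end{proposition}
\begin{proof}
For the limits see \cite{Mal} or \cite[Proposition 2.2]{Mog}. The rest of (i) follows from the integral representation, which gives
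\[
\im(\f(iy)h,h)=y(\cB_\f h,h)+\int_\bR\frac{y\,d\mu_h(t)}{t^2+y^2},\qquad\mu_h\ge0.
\]
The kernel $(\f(\l)-\f(\mu)^*)/(\l-\ov\mu)$ is nonnegative. By the Cauchy--Schwarz inequality,
\[
|((\f(iy)-\f(i)^*)h,k)|^2\le(y+1)^2y^{-1}\im(\f(iy)h,h)\,\im(\f(i)k,k),
\]
which yields (ii).
\end{proof}

\subsection{Boundary triplets and boundary maps}
Let $A$ be a closed symmetric relation in a Hilbert space $\gH$. The following notion covers equal and unequal deficiency indices at once.

\begin{definition}
Let $\gG$ be a Hilbert space and let $J=J^*=J^{-1}\in\B(\gG)$. A surjective linear map $\G:A^*\to\gG$ is a \emph{boundary map} if
\[
(f',g)-(f,g')=-i(J\G\wh f,\G\wh g),\qquad\wh f=\{f,f'\},\ \wh g=\{g,g'\}\in A^*.
\]
We put $P_\pm=\frac12(I\pm J)$ and $\gG_\pm=\ran P_\pm$.
\end{definition}

A boundary map always exists: take the orthoprojection of $A^*$ onto $\gG=A^*\ominus A$, with $\gG_\pm=\{\{f,\mp if\}\in A^*\}$. Every boundary map is bounded and has kernel $A$. Hence any two of them differ by an isomorphism preserving $(J\cdot,\cdot)$, and $\dim\gG_\mp=n_\pm(A)$.

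For a linear manifold $\t\subset\gG$ let $A[\t]=\G^{-1}\t$ and $\t^*=J\t^\perp$. Then $\ov{A[\t]}=A[\ov\t]$ and $A[\t]^*=A[\t^*]$. The relation $A[\t]$ is symmetric if and only if $\t$ is \emph{neutral}, that is, $(Ju,u)=0$ on $\t$. In this case $\t=\{p+Vp:p\in P_+\t\}$ with an isometry $V$ of $P_+\t$ onto $P_-\t$. Moreover, $A[\t]$ is maximal symmetric if and only if at least one of the equalities $P_\pm\t=\gG_\pm$ holds, and self-adjoint if and only if both hold.

A boundary triplet $\{\cH,\G_0,\G_1\}$ is the special case
\begin{equation}\label{trip}
\gG=\cH\oplus\cH,\qquad\G\wh f=\{\G_0\wh f,-\G_1\wh f\},\qquad J\{h,h'\}=\{-ih',ih\}.
\end{equation}
Here $A[\t]=A_{-\t}$, $A_0=A[\{0\}\oplus\cH]$, and $(Ju,u)=2\,\im(h',h)$ for $u=\{h,h'\}$. The maps $u\mapsto2^{-1/2}(h'\pm ih)$ identify $\gG_\pm$ with $\cH$. A self-adjoint $A_\t$ is transversal with $A_0$ if and only if $\t\in\B(\cH)$ \cite{Mal}.

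\subsection{Exit space extensions and their parameters}\label{secG}
Let $\gH_r$ be a Pontryagin space with $\kappa\ge0$ negative squares. A self-adjoint relation $\wt A\supset A$ in $\gH\oplus\gH_r$ is an \emph{exit space extension} of $A$ if $\rho(\wt A)\neq\emptyset$ and $\wt A$ is minimal, that is, $\gH$ and the manifolds $(\wt A-\l)^{-1}\gH$, $\l\in\rho(\wt A)$, span a dense set. If $\{f\oplus x,f'\oplus x'\}\in\wt A$, then $\wh f=\{f,f'\}\in A^*$. We can therefore put
\[
G=\{(\G\wh f,x,x'):\{f\oplus x,f'\oplus x'\}\in\wt A\}\subset\gG\oplus\gH_r\oplus\gH_r.
\]
Since $\ker\G=A\subset\wt A$, the inclusions $\wh f\in A^*$ and $(\G\wh f,x,x')\in G$ imply $\{f\oplus x,f'\oplus x'\}\in\wt A$.

\begin{lemma}\label{lemG}
{\rm(i)} A triple $(u,x,x')$ belongs to $G$ if and only if
\begin{equation}\label{green}
[x',z]-[x,z']=i(Ju,v)\quad\text{for all }(v,z,z')\in G.
\end{equation}
In particular $G$ is weakly closed.

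{\rm(ii)} If $(0,0,\xi)\in G$, then $\xi=0$.
\end{lemma}
\begin{proof}
Choose $\wh f\in A^*$ with $\G\wh f=u$. Then \eqref{green} says that $\{f\oplus x,f'\oplus x'\}\in\wt A^*=\wt A$, which proves (i). In (ii) we have $\{0,\xi\}\in\wt A$. Thus $\xi$ is orthogonal to $\dom\wt A$ and to $\gH$, and $\xi=0$ by minimality.
\end{proof}

Define
\begin{align*}
\tau(\l)&=\{u:(u,x,\l x)\in G\text{ for some }x\},\\
\tau_\infty&=\{u:(u,0,\xi)\in G\text{ for some }\xi\}.
\end{align*}
Directly from the definitions,
\[
P_\gH(\wt A-\l)^{-1}\up\gH=(A[\tau(\l)]-\l)^{-1}\quad(\l\in\rho(\wt A)),\qquad\CA=A[\tau_\infty].
\]
We call $\tau$ the \emph{parameter} of $\wt A$. For $\kappa=0$ and a boundary triplet, the first equality is a form of the Krein formula. It gives a bijection between $\RH$ and the exit space extensions $\wt A_\tau$, taken up to unitary equivalence \cite{DM,Mal}. Our task is to recover $\tau_\infty$ from $\tau$.

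For real $y\neq0$ put
\[
G_y=\{(u,\xi):(u,\xi/(iy),\xi)\in G\},\qquad G_\infty=\{(u,\xi):(u,0,\xi)\in G\}.
\]
These are closed subspaces of $\gG\oplus\gH_r$, and their first components form $\tau(iy)$ and $\tau_\infty$. By \eqref{green}, $\tau_\infty$ is neutral, and for $(u,\xi)\in G_y$
\begin{align}
[\xi,\zeta]&=\tfrac y2(Ju,v),&&(v,\zeta)\in G_y,\label{gyy}\\
[\xi,\zeta]&=y(Ju,v),&&(v,\zeta)\in G_\infty.\label{gyi}
\end{align}
Since $G$ is weakly closed,
\begin{equation}\label{weak}
G_{y_n}\ni(u_n,\xi_n)\wto(u,\xi),\quad|y_n|\to\infty\quad\Longrightarrow\quad(u,\xi)\in G_\infty.
\end{equation}
The substitution $(u,x,x')\mapsto(u,-x,x')$, $J\mapsto-J$ preserves both statements of Lemma \ref{lemG}. It interchanges $y$ with $-y$ and $P_+$ with $P_-$. We refer to it as \emph{reflection}.

\section{Compressions of exit space extensions}
\subsection{The compression for an arbitrary parameter}
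Throughout this subsection and the next, $\G$ is a boundary map and $\wt A$ is an exit space extension with parameter $\tau$ and any finite $\kappa$.

\begin{lemma}\label{coer}
There are $a\ge1$ and $y_0>0$ such that for $|y|\ge y_0$, and also for $y=\infty$,
\begin{equation}\label{co}
\|u\|^2+\tfrac12\|\xi\|^2\le a\|u\|^2+[\xi,\xi],\qquad(u,\xi)\in G_y.
\end{equation}
If $\kappa=0$, one can take $a=1$.
\end{lemma}
\begin{proof}
The case $\kappa=0$ is obvious. If the assertion fails, there are $(u_n,\xi_n)\in G_{y_n}$ with $n\le|y_n|\le\infty$, $\|\xi_n\|=1$ and $n\|u_n\|^2+[\xi_n,\xi_n]<\frac12$. As $[\xi_n,\xi_n]\ge-1$, we get $u_n\to0$. By \eqref{weak} and Lemma \ref{lemG}(ii), $\xi_n\wto0$. Then $[\xi_n,\xi_n]\to1$ by \eqref{pont}, a contradiction.
\end{proof}

We fix such an $a$, with $a=1$ if $\kappa=0$, and enlarge $y_0$ when necessary.

\begin{lemma}\label{solv}
For $y\ge y_0$ the map $(e,z,z')\mapsto(P_+e,\,z'-iyz)$ is a bijection of $G$ onto $\gG_+\oplus\gH_r$, and
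\begin{equation}\label{apr}
\sqrt y\,\|e\|+y\|z\|+\|z'\|\le c\bigl(\sqrt y\,\|P_+e\|+\|z'-iyz\|\bigr),\qquad(e,z,z')\in G.
\end{equation}
\end{lemma}
\begin{proof}
Put $w=z'-iyz$. By \eqref{green}, $\frac y2(Je,e)=y\,\im[z',z]=\re[z',iyz]$. This means that
\begin{equation}\label{en}
[z',z']+\tfrac y2\|P_-e\|^2=\tfrac y2\|P_+e\|^2+\re[z',w].
\end{equation}
Suppose that \eqref{apr} fails for every choice of $c$ and $y_0$. Then there are $y_n\to\infty$ and triples in $G$ for which the left side of \eqref{apr} equals $1$, while $\sqrt{y_n}P_+e_n\to0$ and $w_n\to0$. In particular $e_n\to0$ and $z_n\to0$, so $z_n'\wto0$ by Lemma \ref{lemG}. The right side of \eqref{en} tends to zero. By \eqref{pont}, $z_n'\to0$ and $\sqrt{y_n}P_-e_n\to0$. Finally $iy_nz_n=z_n'-w_n\to0$. This contradiction proves \eqref{apr}.

Thus the map is injective and has closed range. Let $v\in\gG_+$ and $x\in\gH_r$ satisfy $[z'-iyz,x]=i(P_+e,v)$ for all $(e,z,z')\in G$. This reads $[z',x]-[z,-iyx]=i(Je,v)$, so $(v,x,-iyx)\in G$ by Lemma \ref{lemG}(i). Since $P_-v=0$, the reflected estimate \eqref{apr} gives $v=0$ and $x=0$. Hence the map is onto.
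\end{proof}

Taking $z'=iyz$ in Lemma \ref{solv} and in its reflection, we see that for $y\ge y_0$
\[
\tau(iy)=\{p+K(y)p:p\in\gG_+\},\qquad\tau(-iy)=\{r+K(y)^*r:r\in\gG_-\},
\]
with operators $K(y):\gG_+\to\gG_-$ such that $\|K(y)\|\le c$. The adjoint appears because, by \eqref{green}, $(Ju,v)=0$ for $u\in\tau(iy)$ and $v\in\tau(-iy)$. In the case \eqref{trip} we have $K(y)=I-2i(\tau(iy)+i)^{-1}$.

\begin{lemma}\label{rec}
Let $(u,\xi)\in G_\infty$, and let $(u_y,\xi_y)$ be the unique element of $G_y$ with $P_+u_y=P_+u$. Then $(u_y,\xi_y)\to(u,\xi)$ in norm as $y\to+\infty$, and $\|\xi_y\|\le c\|\xi\|$.
\end{lemma}
\begin{proof}
The triple $(e,z,z')=(u-u_y,-\xi_y/(iy),\xi-\xi_y)$ lies in $G$, and $P_+e=0$, $z'-iyz=\xi$. By \eqref{apr}, $\|\xi_y\|=y\|z\|\le c\|\xi\|$, $e\to0$, $z\to0$, and $z'$ is bounded. Hence $z'\wto0$ by Lemma \ref{lemG}. Now \eqref{en} gives $[z',z']\le\re[z',\xi]\to0$, and $z'\to0$ by \eqref{pont}.
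\end{proof}

Let $E_y$ be the orthoprojection in $\gG$ onto $\tau(iy)$. By \eqref{gyy} and \eqref{co}, the operator $aI+\frac y2E_yJ\up\tau(iy)$ is not less than $I$. So we may define
\[
Q(y)=\bigl(aI+\tfrac y2E_yJ\up\tau(iy)\bigr)^{-1}E_y\in\B(\gG).
\]
If $\tau(iy)=\ran W$, where $W$ is bounded and bounded below, then
\[
Q(y)=W\bigl(aW^*W+\tfrac y2W^*JW\bigr)^{-1}W^*.
\]
For a boundary triplet, $a=1$ and $W=(\Phi,\Psi)^\top$, this is \eqref{Qy}.

\begin{theorem}\label{main}
{\rm(i)} The strong limit $Q_\tau=\lim_{y\to+\infty}Q(y)$ exists, and
\[
\CA=A[\tau_\infty],\qquad\tau_\infty=\ran Q_\tau^{1/2}.
\]

{\rm(ii)} For $u\in\gG$ the following statements are equivalent:
\begin{itemize}
\item[(a)] $u\in\tau_\infty$;
\item[(b)] there are $u_y\in\tau(iy)$ such that $u_y\to u$ and $y(Ju_y,u_y)$ has a finite limit as $y\to+\infty$;
\item[(c)] there are $y_n\to+\infty$ and $u_n\in\tau(iy_n)$ such that $u_n\wto u$ and $\sup_ny_n(Ju_n,u_n)<\infty$;
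\item[(d)] $(Ju,u)=0$ and, for all large $y$ and all $v\in\tau(iy)$,
\[
y^2|(Jv,u)|^2\le c\bigl(\tfrac y2(Jv,v)+a\|v\|^2\bigr);
\]
\item[(e)] $\liminf_{y\to+\infty}y\bigl(\|u\|^2-2\,\re(K(y)P_+u,P_-u)\bigr)<\infty$.
\end{itemize}
If $\kappa=0$, the term $a\|v\|^2$ in {\rm(d)} may be omitted.
\end{theorem}
\begin{proof}
(i) For $\mathbf u=(u,\xi)$ and $\mathbf v=(v,\zeta)$ in $\gG\oplus\gH_r$ put $\langle\mathbf u,\mathbf v\rangle=a(u,v)+[\xi,\zeta]$. By \eqref{co} this form makes $G_\infty$ a Hilbert space. The operator $\pi:G_\infty\to\gG$, $\pi\mathbf u=u$, is bounded and has range $\tau_\infty$. It suffices to prove that $Q(y)\to\pi\pi^*$ strongly, because $\ran\pi=\ran(\pi\pi^*)^{1/2}$.

Fix $w\in\gG$, and let $\mathbf u_y=(u_y,\xi_y)\in G_y$ have first component $u_y=Q(y)w$. By \eqref{gyy},
\begin{equation}\label{var}
\langle\mathbf u_y,\mathbf v\rangle=(w,v),\qquad\mathbf v=(v,\zeta)\in G_y.
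\end{equation}
Taking $\mathbf v=\mathbf u_y$ and using \eqref{co}, we see that $\mathbf u_y$ is bounded. Let $\mathbf u_{y_n}\wto\mathbf u=(u,\xi)$ with $y_n\to\infty$. Then $\mathbf u\in G_\infty$ by \eqref{weak}. By Lemma \ref{rec}, each $\mathbf v\in G_\infty$ is a norm limit of elements of $G_{y_n}$. Passing to the limit in \eqref{var} gives $\langle\mathbf u,\mathbf v\rangle=(w,\pi\mathbf v)$, that is, $\mathbf u=\pi^*w$. Consequently $\mathbf u_y\wto\pi^*w$ as $y\to\infty$. Moreover,
\[
\langle\mathbf u_y,\mathbf u_y\rangle=(w,u_y)\to(w,u)=\langle\mathbf u,\mathbf u\rangle.
\]
Hence $\langle\mathbf u_y-\mathbf u,\mathbf u_y-\mathbf u\rangle\to0$. By \eqref{pont}, $u_y\to u=\pi\pi^*w$ in norm.

(ii) Lemma \ref{rec} and \eqref{gyy} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Assume (c), and let $(u_n,\xi_n)\in G_{y_n}$. The sequence $u_n$ is bounded, so $\xi_n$ is bounded by \eqref{gyy} and \eqref{co}. Then \eqref{weak} gives (a).

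(a)$\Rightarrow$(d). Let $(u,\xi)\in G_\infty$ and $(v,\zeta)\in G_y$. By \eqref{gyi}, $y|(Jv,u)|\le\|\zeta\|\|\xi\|$. By \eqref{gyy} and \eqref{co}, $\|\zeta\|^2\le y(Jv,v)+2a\|v\|^2$. If $\kappa=0$, then $\|\zeta\|^2=\frac y2(Jv,v)$, which gives the inequality without the last term.

For the remaining implications put $v_y=P_+u+K(y)P_+u\in\tau(iy)$. This family is bounded, and
\begin{equation}\label{Dy}
\Delta(y):=\|u\|^2-2\,\re(K(y)P_+u,P_-u)=\|v_y-u\|^2+(Jv_y,v_y).
\end{equation}

(d)$\Rightarrow$(e). Since $(Ju,u)=0$, we have $\Delta(y)=2\,\re(Jv_y,u)$. With $t=y|(Jv_y,u)|$ this gives $\frac y2(Jv_y,v_y)\le\frac y2\Delta(y)\le t$. By (d), $t^2\le c(t+a\|v_y\|^2)$. Thus $t$ is bounded, and $y\Delta(y)$ is bounded above.

(e)$\Rightarrow$(c). By \eqref{gyy} and \eqref{co}, $y(Jv_y,v_y)\ge-2a\|v_y\|^2$. Take a sequence $y_n\to\infty$ along which $y\Delta(y)$ is bounded above. By \eqref{Dy}, both $y(Jv_y,v_y)$ and $y\|v_y-u\|^2$ are bounded above along it, and (c) follows.
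\end{proof}

In particular $\tau_\infty$ depends only on $\tau$, which justifies the notation. The following corollary completes the proof of Theorem \ref{thA}.

\begin{corollary}\label{corQ}
One has $\ov{\CA}=A[\ov{\ran Q_\tau}]$, $\CA^*=A[J\ker Q_\tau]$ and
\[
n_\pm(\CA)=\dim(\ker Q_\tau\cap\gG_\mp).
\]
Moreover:

{\rm(i)} $\CA=A$ if and only if $Q_\tau=0$;

{\rm(ii)} $\CA$ is closed if and only if $\ran Q_\tau$ is closed;

{\rm(iii)} $\CA$ is essentially self-adjoint if and only if $\ker Q_\tau$ is neutral;

{\rm(iv)} in the case \eqref{trip}, $\CA\subset A_0$ if and only if $\cH\oplus\{0\}\subset\ker Q_\tau$, and $\ov{\CA}=A_0$ if and only if $\cH\oplus\{0\}=\ker Q_\tau$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $\tau_\infty=\ran Q_\tau^{1/2}$ and $\tau_\infty^\perp=\ker Q_\tau$. This gives the closure, the adjoint, (i), (ii) and (iv). Statement (iii) says that $\CA^*$ is symmetric.

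Let $\t=\ov{\tau_\infty}$ and $\gN_\pm=\ker Q_\tau\cap\gG_\pm=\gG_\pm\ominus P_\pm\t$. Since $\t$ is the graph of an isometry of $P_+\t$ onto $P_-\t$, we have $\t^*=\t\oplus\gN_+\oplus\gN_-$. So $\G$ followed by the orthoprojection onto $\gN_+\oplus\gN_-$ is a boundary map for $\CA^*$. This gives the deficiency indices.
\end{proof}

\subsection{Extensions with a self-adjoint compression}
For real $y$ with $|y|\ge y_0$ put
\[
d(y)=\sup\{y(Ju,u):u\in\tau(iy),\ \|u\|\le1\}.
\]

\begin{theorem}\label{sa}
{\rm(i)} $\CA$ is maximal symmetric if and only if at least one of the two conditions $\liminf_{y\to\pm\infty}d(y)<\infty$ holds. It is self-adjoint if and only if both hold.

{\rm(ii)} $\CA$ is self-adjoint if and only if there is a unitary operator $V:\gG_+\to\gG_-$ with $\liminf_{y\to\infty}y\|K(y)-V\|<\infty$. In this case $\tau_\infty=\{p+Vp:p\in\gG_+\}$ and $\|K(y)-V\|=O(1/y)$.

{\rm(iii)} If in {\rm(ii)} $\kappa=0$ and $\gH_r\ne\{0\}$, then $\liminf_{y\to\infty}y\|K(y)-V\|>0$.
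\end{theorem}
\begin{proof}
(i) By reflection it is enough to show that $P_+\tau_\infty=\gG_+$ if and only if $\liminf_{y\to+\infty}d(y)<\infty$.

Let $d(y_n)$ be bounded, $y_n\to+\infty$, and let $p\in\gG_+$. The bounded sequence $p+K(y_n)p$ has a weak cluster point $u$. Then $P_+u=p$, and $u\in\tau_\infty$ by Theorem \ref{main}(c).

Conversely, let $P_+\tau_\infty=\gG_+$. The map $(u,\xi)\mapsto p=P_+u$ is a bounded bijection of $G_\infty$ onto $\gG_+$; it is injective by neutrality and Lemma \ref{lemG}(ii). Hence $\xi=Lp$ with a bounded operator $L$. By Lemma \ref{rec}, the element $(u_y,\xi_y)\in G_y$ with $P_+u_y=p$ satisfies
\begin{equation}\label{Lp}
\|\xi_y\|\le c\|p\|,\qquad\xi_y\to Lp.
\end{equation}
Every element of $G_y$ arises in this way, and $\|p\|\le\|u_y\|$. So $d(y)$ is bounded by \eqref{gyy}.

(ii) Let $\|K(y_n)-V\|=O(1/y_n)$, $y_n\to\infty$. Then $I-K(y_n)^*K(y_n)$ and $I-K(y_n)K(y_n)^*$ are $O(1/y_n)$ in norm. Hence $d(y_n)$ and $d(-y_n)$ are bounded, and $\CA$ is self-adjoint by (i). By Lemma \ref{rec}, each $u\in\tau_\infty$ equals $P_+u+VP_+u$, so $\tau_\infty$ is the graph of $V$.

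Conversely, let $\CA$ be self-adjoint, so that $\tau_\infty$ is the graph of a unitary operator $V$. Apply \eqref{gyi} to $(p+K(y)p,\xi_y)\in G_y$ and $(r+Vr,Lr)\in G_\infty$. This gives
\begin{equation}\label{KV}
y\bigl((V-K(y))p,Vr\bigr)=[\xi_y,Lr],\qquad p,r\in\gG_+.
\end{equation}
By \eqref{Lp}, $\|V-K(y)\|\le c/y$.

(iii) Suppose that the lower limit is zero. Then \eqref{Lp} and \eqref{KV} with $r=p$ give $L=0$, that is, $\CA\subset\wt A$. Since $\CA$ is self-adjoint, $(\wt A-\l)^{-1}\gH\subset\gH$. By minimality $\gH_r=\{0\}$.
\end{proof}

For a boundary triplet, $V=I-2i(\t+i)^{-1}$ with $\t=\t^*$. Thus Theorem \ref{thB} follows from (ii) and (iii).

\begin{corollary}
In the case \eqref{trip} the following holds.

{\rm(i)} $\CA=A_0$ if and only if $\|(\tau(iy)+i)^{-1}\|=O(1/y)$.

{\rm(ii)} $\CA$ is self-adjoint and transversal with $A_0$ if and only if $\tau(iy)\in\B(\cH)$ for large $y$ and $\|\tau(iy)-N\|=O(1/y)$ for some $N=N^*\in\B(\cH)$. Then $\CA=A_{-N}$.

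{\rm(iii)} If $\dim\gH_r<\infty$, then $\tau_\infty$ is the norm resolvent limit of $\tau(iy)$, and \eqref{rate} holds with $\t=\tau_\infty$.
\end{corollary}
\begin{proof}
For (i) take $\t=\{0\}\oplus\cH$ in \eqref{rate}. For (ii) take $\t=N$ and use that inversion is locally Lipschitz on the set of invertible operators.

For (iii) we need the known fact \cite{ADW} that $\CA$ is self-adjoint, which is seen as follows. Let $v\in\tau_\infty^*$. The functional $(u,x,x')\mapsto i(Ju,v)$ on $G$ vanishes when $x=0$. As $\dim\gH_r<\infty$, it equals $-[x,\zeta]$ for some $\zeta\in\gH_r$. By Lemma \ref{lemG}(i), $(v,0,\zeta)\in G$, so $v\in\tau_\infty$.
\end{proof}

Statement (iii) covers all finite-codimensional extensions. In \cite[Section 3.3]{Mog} they were treated under the assumption that the componentwise sum of $\wt A\cap\gH^2$ and $A_0$ is closed.

\subsection{The case of a bounded operator part}
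In this subsection $\kappa=0$ and $\G$ is given by \eqref{trip}. Condition (d) then says that $\{h,h'\}\in\tau_\infty$ if and only if $\im(h',h)=0$ and, for large $y$,
\begin{equation}\label{jul}
y\,|(k',h)-(k,h')|^2\le c\,\im(k',k),\qquad\{k,k'\}\in\tau(iy).
\end{equation}

\begin{theorem}\label{sum}
Let $\f\in R[\cH]$ and $\sigma\in\RH$. Then
\begin{gather}
\f_\infty=\{\{h,\cN_\f h+\cB_\f^{1/2}g\}:h\in\dom\cN_\f,\ g\in\cH\},\label{finf}\\
(\sigma+\f)_\infty=\sigma_\infty+\f_\infty.\label{add}
\end{gather}
\end{theorem}
\begin{proof}
If $h\in\dom\cN_\f$, then the family $\{h,\f(iy)h\}$ satisfies (b). Hence $\cN_\f\subset\f_\infty$. Conversely, let $h\in\dom\f_\infty$, and let $h_y\to h$ be the first components of a family as in (b). By Proposition \ref{nev}(i), for fixed $s>0$ and large $y$,
\[
s\,\im(\f(is)h_y,h_y)\le y\,\im(\f(iy)h_y,h_y)\le c,
\]
with $c$ independent of $s$. Letting $y\to\infty$ we get $h\in\dom\cN_\f$.

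It remains to find the multivalued part. By \eqref{jul}, $\{0,h'\}\in\f_\infty$ if and only if $|(k,h')|^2\le cy^{-1}\im(\f(iy)k,k)$ for all $k$ and all large $y$. By Proposition \ref{nev}(i) this means that $|(k,h')|^2\le c(\cB_\f k,k)$ for all $k$, that is, $h'\in\ran\cB_\f^{1/2}$. This proves \eqref{finf}.

Let $\{h,h_1'\}\in\sigma_\infty$ and $\{h,h_2'\}\in\f_\infty$. Then $\im(h_1'+h_2',h)=0$. For $\{k,k'\}\in\sigma(iy)$, add the two inequalities \eqref{jul} to obtain
\[
y\,|(k'+\f(iy)k,h)-(k,h_1'+h_2')|^2\le c\,\im(k'+\f(iy)k,k).
\]
Hence $\{h,h_1'+h_2'\}\in(\sigma+\f)_\infty$.

Conversely, let $\{h,h'\}\in(\sigma+\f)_\infty$. By (b) there are $\{h_y,h_y'\}\in\sigma(iy)$ such that $h_y\to h$ and $h_y'+\f(iy)h_y\to h'$, and such that the nonnegative quantities $y\,\im(h_y',h_y)$ and $y\,\im(\f(iy)h_y,h_y)$ are bounded. By Proposition \ref{nev}(ii), $\f(iy)h_y$ has a weak cluster point $h''$. By (c), $\{h,h''\}\in\f_\infty$ and $\{h,h'-h''\}\in\sigma_\infty$.
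\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Apply Theorem \ref{sum} to $\f=\tau_0\oplus0$ and the constant self-adjoint relation $\sigma=\{\{h,k\}:h\in\cH_0,\ k\in\cK\}$. By (b), $\sigma_\infty=\sigma$.
\end{proof}

The same argument computes $\tau_\infty$ for $\tau=\t+\f$ with any constant self-adjoint relation $\t$. We now extend the criteria of \cite{Mog} to infinite indices, with no closedness assumptions.

\begin{corollary}
Let $\tau_0\in R[\cH_0]$, $\cB=\cB_{\tau_0}$ and $\cN=\cN_{\tau_0}$. Then:

{\rm(i)} $\CAt\subset A_0$ if and only if $\dom\cN=\{0\}$;

{\rm(ii)} $\CAt=A$ if and only if $\cK=\{0\}$, $\cB=0$ and $\dom\cN=\{0\}$;

{\rm(iii)} $\CAt=A_0$ if and only if $\cB$ is boundedly invertible;

{\rm(iv)} $\CAt$ is self-adjoint if and only if $\ran\cB$ is closed and $P_{\ker\cB}\cN$ is a self-adjoint operator in $\ker\cB$;

{\rm(v)} $\CAt$ is self-adjoint and transversal with $A_0$ if and only if $\cK=\{0\}$ and $\dom\cN=\cH$.
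\end{corollary}
\begin{proof}
By \eqref{bdd}, $\tau_\infty$ has domain $\dom\cN\subset\ker\cB$ and multivalued part $\ran\cB^{1/2}\oplus\cK$. This gives (i)--(iii). A symmetric relation is self-adjoint if and only if its multivalued part is closed and its operator part is self-adjoint, which gives (iv). An everywhere defined symmetric relation is a bounded self-adjoint operator, which gives (v).
\end{proof}

\subsection{Sharpness of the results}
In the first two examples $A$ is any closed symmetric relation with $n_\pm(A)=\infty$, so that $\dim\cH=\infty$.

\begin{example}\label{ex1}
\emph{Both implications in \eqref{old} fail.} Let $H$ be an unbounded self-adjoint operator in $\cH$ and put
\begin{equation}\label{phi}
\f(\l)=(I+\l H)(H-\l)^{-1}.
\end{equation}
Then $\f\in R[\cH]$ and $\im\f(iy)=y(I+H^2)(H^2+y^2)^{-1}$. The spectral theorem gives $\cB_\f=0$ and $\cN_\f=-H$. Thus $C(\wt A_\f)=A_H$ is self-adjoint, although $\ker\cB_\f\not\subset\dom\cN_\f$.

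Next let $\tau(\l)=\l B$, where $B\ge0$ is bounded and injective but not surjective. The right side of \eqref{old} holds, but $\tau_\infty=\{0\}\oplus\ran B^{1/2}$ is not closed.
\end{example}

\begin{example}\label{ex2}
\emph{Formula \eqref{bdd} fails for unbounded parameters.} Let $D\ge I$ be an unbounded self-adjoint operator in $\cH$. By a theorem of von Neumann \cite[Theorem 3.6]{FW} there is a unitary operator $U$ with $\dom D\cap U\dom D=\{0\}$. Put $X=D^{-1}UD^{-1}$ and $H=(XX^*)^{-1/2}$. Then $H$ is self-adjoint and $\dom H=\ran X=D^{-1}U\dom D$. Hence
\[
\dom H\subset\dom D,\qquad\dom H\cap\dom D^2=\{0\}.
\]
Let $\f$ be given by \eqref{phi}, and let $\sigma(\l)=-\l^{-1}D^2$ and $\tau=\sigma+\f\in\RH$. All the operators $\tau(\l)$ have the domain $\dom D^2$. For each nonzero $h$ in this domain,
\[
y^{-1}\tau(iy)h\to0,\qquad y\,\im(\tau(iy)h,h)\to\infty,
\]
because $h\notin\dom H$. Formula \eqref{bdd} would therefore give $\CAt=A$.

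However, for $h\in\dom D$ and $k\in\dom D^2$,
\[
y\,|(\sigma(iy)k,h)|^2=y^{-1}|(Dk,Dh)|^2\le\|Dh\|^2\,\im(\sigma(iy)k,k).
\]
So $\{h,0\}\in\sigma_\infty$ by \eqref{jul}, and $-H\subset\tau_\infty$ by \eqref{add}. Since $\tau_\infty$ is symmetric, $\tau_\infty=-H$. Thus $\CAt=A_H$ is self-adjoint.
\end{example}

\begin{example}\label{ex3}
\emph{For Krein exit spaces the parameter does not determine the compression.} Let $\gH=\bC$ and $A=\{0\}$. Let $\gH_r=\ell^2(\mathbb N;\bC^2)$ with $[x,z]=\sum_n(x_{n1}\ov z_{n2}+x_{n2}\ov z_{n1})$. Take either $s_n=1/n$ for all $n$ or $s_n=1$ for all $n$, and put
\[
D=\bigoplus_n\begin{pmatrix}n&(ns_n)^{-2}\\0&n\end{pmatrix},\qquad v_n=\begin{pmatrix}0\\s_n\end{pmatrix},\qquad v=(v_n).
\]
We let $D$ and $R_\l=(D-\l)^{-1}$ act on sequences blockwise. In both cases $R_\l$ is bounded in $\gH_r$ for nonreal $\l$, its adjoint is $R_{\ov\l}$, and
\[
\gamma_\l:=R_\l v=\Bigl(-\frac1{n^2s_n(n-\l)^2},\ \frac{s_n}{n-\l}\Bigr)_n\in\gH_r.
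\]
Write $[x,v]=\sum_ns_nx_{n1}$ whenever this series converges absolutely. Then $[R_\l w,v]=[w,\gamma_{\ov\l}]$ for $w\in\gH_r$, and
\[
m(\l):=[\gamma_\l,v]=-\sum_nn^{-2}(n-\l)^{-2}
\]
is the same in both cases.

Define $\wt A(f\oplus x)=[x,v]\oplus(Dx+fv)$ on the set of all $f\oplus x\in\gH\oplus\gH_r$ with $Dx+fv\in\gH_r$. Such an $x$ has the form $R_\l w-f\gamma_\l$ with $w\in\gH_r$, so $[x,v]$ is defined. For $|\im\l|\ge2$ we have $\l+m(\l)\ne0$, and solving the resolvent equation gives
\[
(\wt A-\l)^{-1}=(0\oplus R_\l)-\frac{[\,\cdot\,,\eta_{\ov\l}]\,\eta_\l}{\l+m(\l)},\qquad\eta_\l=1\oplus(-\gamma_\l).
\]
The adjoint of this bounded operator is the same expression at $\ov\l$. Hence $\wt A$ is self-adjoint. It is also minimal: if $[\gamma_\l,w]=0$ for $\im\l>2$, then this meromorphic function has zero principal part at each $\l=n$, and so $w=0$.

In both cases $P_\gH(\wt A-\l)^{-1}\up\gH=-(\l+m(\l))^{-1}$, so the two extensions have the same parameter. But $1\oplus0\in\dom\wt A$ if and only if $v\in\gH_r$. Thus $\CA$ is self-adjoint for $s_n=1/n$, while $\CA=A$ for $s_n=1$.
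\end{example}

\end{document}
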